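\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{E}}
\newcommand{\X}{\mathbb{X}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
\large\bf Minimax estimation of surface area from a reflected diffusion
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the minimax rate for estimating the surface area of a compact set $S\subset\R^d$ from one trajectory, of duration $T$, of a reflected Brownian motion in $S$ with unknown gradient drift. For $d\ge3$, under the rolling ball conditions, the rate is $T^{-(d+3)/(2(d-2))}$, and it coincides with the minimax rate for the volume. In dimension three this is $T^{-3}$, where the known bound was $T^{-1/3}$ up to logarithms. A Lipschitz drift suffices for $d\le5$. In higher dimensions we require a smoother drift.

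More generally, we find the rate for boundaries of every H\"older smoothness $s\ge1$. It is faster than $T^{-1/2}$ in every dimension, even for Lipschitz boundaries, and it equals the rate for the volume exactly when $s\ge2$. In the plane, for $s\ge2$, the minimax risk is $\exp(-(c+o(1))\sqrt T)$, and we compute $c$. The main tool is a reweighting of the boundary local time that integrates functions on $\partial S$ as accurately as $T^{(d-1)/(d-2)}$ independent uniform boundary points.
\end{abstract}

\section{Introduction}

\subsection{On surface area estimation from trajectories}

Aaron, Cholaquidis and Fraiman \cite{acf} study the estimation of $|\partial S|_{d-1}$ from observations inside $S$ under two sampling schemes: an iid sample, and a trajectory of a reflected Brownian motion (RBM) with drift. The second scheme was introduced in set estimation in \cite{cflp,cfmp} as a model for an animal moving in its home range. For this scheme, Corollary 3 of \cite{acf} gives an almost sure error $o((\ln^2T/T)^{1/d})$. It assumes the rolling ball conditions and two further restrictions on $\partial S$.

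Section 5 of \cite{acf} raises the question of the optimal rate. In the iid case the volume can be estimated much better than the set itself \cite{gay,apr}, and it is conjectured in \cite{acf} that the surface area has the same minimax rate as the volume. We answer the corresponding question for trajectories. To our knowledge, neither minimax rate was known in this model.

Other work on trajectories concerns the set or its topology. Van Werde and Sanders \cite{vws} recover a planar boundary in Hausdorff distance at rate $\exp(-c\sqrt T)$ from high-frequency data. Guillaume \cite{gui} shows that the observation time needed to recover the homology is governed by the capacity of small balls, which also sets the basic scale here. When $S$ is a disc, stretched exponential convergence of the perimeter of the convex hull of the trajectory was predicted in \cite{dbms} and studied further in \cite{hm}.

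Our construction borrows several ideas. Integrating the residual of a pilot estimate by Monte Carlo, and bounding the error from below with random bumps, go back to Bakhvalov \cite{bak}. Sample splitting corrections of a plug-in volume appear in \cite{gay,apr}. Inverse weighting by a density estimate is known to accelerate integration under iid and Markov designs \cite{dp,adp}. Products of independent residuals are used in sequential Monte Carlo \cite{hal} and in higher order influence functions \cite{rob}. The new step is to pair the boundary local time with a density estimate built from the interior of the same piece of trajectory. Their long range fluctuations cancel.

\subsection{Roadmap}

Section \ref{back} describes the model. In Section \ref{main} we construct the estimators and state the results for $d\ge3$. They comprise an integration theorem (Theorem \ref{thquad}), the minimax rates (Theorem \ref{thmain}) and a version for finitely many recorded positions (Theorem \ref{thdisc}). Section \ref{plane} treats $d=2$, and Section \ref{rates} discusses the rates and what remains open. All proofs are in the Appendix.

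\section{Background}\label{back}

\subsection{Notations}

We write $\B(x,r)$ for a closed ball, $B(A,r)$ for the parallel set of $A$, and $d_H$ for the Hausdorff distance. The volume of $S$ is $|S|_d$. The surface measure on $\partial S$ is $\sigma$, so that $|\partial S|_{d-1}=\sigma(1)$, where $\nu(f)=\int f\,d\nu$. The outward unit normal is $\eta_x$.

For $s\ge1$ and $F:\R^d\to\R$, let $\|F\|_{(s)}$ be the sum of the sup norms of the derivatives of $F$ of orders $0,\dots,\lceil s\rceil-1$ and of the H\"older constant, of exponent $s+1-\lceil s\rceil$, of the last one. Thus $s=2$ means $\mathcal C^{1,1}$. Positive constants $c,C,\dots$ depend only on the parameters of the classes below, unless a subscript shows a further dependence.

\subsection{Restrictions on the shape}

Fix $s\ge1$, $\gamma\ge1$ and $w_0>0$. Then fix $L$, large enough in terms of $d,s,w_0$.

\begin{definition}
For $s>1$, let $\mathcal F_s$ be the set of functions $F$ such that $\|F\|_{(s)}\le L$, $|F|+|\nabla F|\ge1/L$, and $F=1$ outside $\B(0,L)$. The class $\mathcal S_s$ consists of the nonempty connected sets $\{F\le0\}$ with $F\in\mathcal F_s$.

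The class $\mathcal S_1$ consists of the closures $S\subset\B(0,L)$ of connected open sets such that, for each $x\in\partial S$, the set $S$ agrees in $\B(x,1/L)$ with the subgraph of an $L$-Lipschitz function in some orthonormal coordinates.
\end{definition}

A connected compact set in $\B(0,L)$ that satisfies the inside and outside $\alpha$-rolling conditions belongs to $\mathcal S_2$, with a larger constant depending on $\alpha$. Indeed, its signed distance is $\mathcal C^{1,1}$ near the boundary \cite{wal}, and a smooth truncation of it serves as $F$.

All these classes are uniformly Lipschitz. Hence there are $r_0,c_1\in(0,1)$ such that, for $x\in\partial S$ and $r\le r_0$, we have $\sigma(\B(x,r))\asymp r^{d-1}$, and both $\B(x,r)\cap S$ and $\B(x,r)\setminus S$ contain a ball of radius $c_1r$. There are uniformly bounded extension operators $H^1(S)\to H^1(\R^d)$ \cite{che}, and the Poincar\'e constants are uniformly bounded \cite{bc}. The Sobolev and trace inequalities therefore hold uniformly as well. In particular, for $d\ge3$,
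\begin{equation}\label{trace}
\|f\|_{L^{2d/(d-2)}(S)}+\|f\|_{L^q(\sigma)}\le C\|f\|_{H^1(S)},\qquad q=\frac{2(d-1)}{d-2}.
\end{equation}

\subsection{Reflected Brownian motion with drift}

Let $\Theta$ be the set of pairs $(S,w)$ with $S\in\mathcal S_s$, $\|w\|_{(\gamma)}\le L$, $w\ge w_0$ on $S$ and $\int_Sw=1$. We observe $(X_t)_{0\le t\le T}$, where
\begin{equation*}
X_t=X_0+W_t+\frac12\int_0^t\nabla\ln w(X_u)\,du-K_t,\qquad K_t=\int_0^t\eta_{X_u}\,d\xi_u .
\end{equation*}
Here $W$ is a Brownian motion and $\xi$ is the boundary local time. Both $S$ and $w$ are unknown. The Lipschitz drift assumed in \cite{acf} corresponds to $\gamma=2$.

We use the following standard description \cite{bh,ft,fot}. The process is reversible with respect to $\mu=w\,dx$. Its Dirichlet form is $\D(f)=\frac12\int_S|\nabla f|^2w$ on $H^1(S)$, and the Revuz measure of $\xi$ is $\frac12w\sigma$. By the Nash inequality \cite{dav}, for every $x\in S$,
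\begin{equation}\label{ultra}
\Pb_x(X_t\in\cdot)\le C_t\,\mu .
\end{equation}
For a functional $\Psi$ of the set, the minimax risk is
\[
\mathcal R_T(\Psi)=\inf_{\hat\Psi}\ \sup_{(S,w)\in\Theta}\ \sup_{x\in S}\ \big(\E_x(\hat\Psi-\Psi(S))^2\big)^{1/2},
\]
where $\hat\Psi$ ranges over the functions of the trajectory. We write $\mathcal R_T^{\rm surf}$ for $\Psi=|\partial S|_{d-1}$ and $\mathcal R_T^{\rm vol}$ for $\Psi=|S|_d$.

\section{Surface area estimation based on the boundary local time}\label{main}

Lemma \ref{lemK} shows that $K$ can be computed from the trajectory without knowing $S$ or $w$. So can $\xi$, which is the total variation of $K$, and $\eta_{X_t}=dK_t/d\xi_t$. Estimators may therefore use these quantities.

In this section $d\ge3$ and
\[
h=T^{-1/(d-2)},\qquad J=2(d-1).
\]
We divide $[0,T]$ into $2J+1$ blocks $I_0,I_1,I_1',\dots,I_J,I_J'$ of length $\tau=T/(2J+1)-1$, each preceded by a gap of length one.

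\subsection{An estimator of the surface measure}\label{secquad}

Fix a smooth nonzero function $\chi\ge0$ supported in $\B(0,1)$. Let $x\in\partial S$, and suppose we know a ball $\B(z,t)\subset S\cap\B(x,r)$ with $t\ge cr$. There is a unique polynomial $p$ of degree less than $\gamma$ such that
\[
k(x,y)=t^{-d}(\chi p)\big((y-z)/t\big)
\]
satisfies $\int k(x,y)P(y)\,dy=P(x)$ for all polynomials $P$ of degree less than $\gamma$. We call $k$ a \emph{kernel of scale $r$ at $x$}, and write $kf(x)=\int k(x,y)f(y)\,dy$. Then $|k|\le Cr^{-d}$ and $|kw(x)-w(x)|\le Cr^\gamma$.

If $s>1$ and $r$ is small, we take the ball $\B(x-r\eta_x/2,r/4)$. Let $k$ and $\tilde k$ be the resulting kernels of scales $h$ and $\sqrt h$. For $s=1$ the balls are chosen from the data in Section \ref{seclip}. Define
\[
\hat w_j(x)=\frac1\tau\int_{I_j}k(x,X_t)\,dt,\qquad
\tilde w_j(x)=\Big[\frac1\tau\int_{I_j'}\tilde k(x,X_t)\,dt\Big]_{w_0}^{L},\qquad
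e_j=1-\frac{\hat w_j}{\tilde w_j},
\]
where the brackets denote projection onto $[w_0,L]$. Our estimator of $\sigma(g)$ is
\begin{equation}\label{quad}
\hat\sigma(g)=\sum_{j=1}^J\frac2\tau\int_{I_j}\Big(g\,\frac{e_1\cdots e_{j-1}}{\tilde w_j}\Big)(X_t)\,d\xi_t .
\end{equation}
It evaluates $g$ and $\eta$ only at boundary points visited by the process.

\subsection{A surface estimator based on a pilot set}\label{secpilot}

Let $s>1$ and $\Lambda=h^{-(2-s)_+}$. Take a finite $h^s$-net of $\mathcal F_s$ in the sup norm. Convolve each of its elements with a fixed smooth even compactly supported probability kernel, at bandwidth $h^{\max(1,s/2)}$. For small $h$ this gives a finite family $\mathcal G$ of smooth functions with
\begin{equation*}
\|G\|_{(s)}\le L,\qquad |G|+|\nabla G|\ge\frac1{2L},\qquad|\nabla^2G|\le C\Lambda,\qquad|\nabla^3G|\le h^{-C}.
\end{equation*}
Each $F\in\mathcal F_s$ is within $C_0h^s$ of some $G\in\mathcal G$.

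Let $\X$ be the range of $X$ over $I_0$. Let $\Gamma\subset\partial S$ be the image under $X$ of the support of $d\xi$ in $I_0$. Choose the first $G\in\mathcal G$ such that
\begin{equation}\label{select}
\sup_\Gamma|G|\le(C_0+L)h^s\qquad\text{and}\qquad d_H(\{G\le0\},\X)\le r_1,
\end{equation}
where $r_1$ is the small constant of Lemma \ref{lempilot}. Put $\hat S=\{G\le0\}$.

On the band $U=\{|G|<1/(4L)\}$ let $N=\nabla G/|\nabla G|$. Let $v_1,v_2$ solve
\begin{equation}\label{transport}
\dv(v_1N)=0,\quad v_1|_{\partial\hat S}=1;\qquad\qquad\dv(v_2N)=1,\quad v_2|_{\partial\hat S}=0 .
\end{equation}
These are linear ordinary differential equations along the flow lines of $N$. Set $g_1(x)=1-v_1(x)\langle N(x),\eta_x\rangle$ and $g_2(x)=v_2(x)\langle N(x),\eta_x\rangle$ on $U$, and zero elsewhere. The estimators of the surface area and of the volume are
\begin{equation}\label{est}
|\partial\hat S|_{d-1}+\hat\sigma(g_1)\qquad\text{and}\qquad|\hat S|_d+\hat\sigma(g_2).
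\end{equation}
For $s=1$ we estimate the surface area by $\hat\sigma(1)$. Every estimator is projected onto a fixed bounded interval containing all possible values of its target. It is set to zero if the construction fails.

\subsection{Main results}

\begin{theorem}\label{thquad}
Let $d\ge3$ and $s>1$. For $T$ large enough, all $(S,w)\in\Theta$, all $x\in S$ and every bounded Borel function $g$ on $\partial S$,
\[
\E_x\big(\hat\sigma(g)-\sigma(g)\big)^2\le C\,(h^{d-1}+h^{2\gamma})\,\sigma(g^2).
\]
\end{theorem}

When $\gamma\ge(d-1)/2$, this is the accuracy of $h^{1-d}=T^{(d-1)/(d-2)}$ independent uniform points on $\partial S$. No smoothness of $g$ is required.

\begin{theorem}\label{thmain}
Let $d\ge3$, $s\ge1$ and $\gamma\ge(d-1)/2$. Put $a=\min(s,2s-2)$. As $T\to\infty$,
\[
\mathcal R_T^{\rm surf}\asymp T^{-\frac{2a+d-1}{2(d-2)}}\qquad\text{and, if }s>1,\qquad
\mathcal R_T^{\rm vol}\asymp T^{-\frac{2s+d-1}{2(d-2)}} .
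\]
The estimators above attain these rates. The lower bounds already hold for $\mathcal C^\infty$ sets, zero drift and a stationary start. For $1\le\gamma<(d-1)/2$ the lower bounds remain valid, and the estimators have risks $O(h^{a+\gamma})$ and $O(h^{s+\gamma})$.
\end{theorem}

The case $s=2$ gives the answer under the shape condition of \cite{acf}.

\begin{corollary}\label{corroll}
Let $d\ge3$, $\gamma\ge(d-1)/2$ and $|\B(0,\alpha)|_d<1/w_0$. Replace $\mathcal S_s$ by the class of connected compact subsets of $\B(0,L)$ that satisfy the inside and outside $\alpha$-rolling conditions. Then
\[
\mathcal R_T^{\rm surf}\asymp\mathcal R_T^{\rm vol}\asymp T^{-\frac{d+3}{2(d-2)}} .
\]
\end{corollary}

With Lipschitz drift, the rates for $d=3,4,5$ are thus $T^{-3}$, $T^{-7/4}$ and $T^{-4/3}$. Neither $(C,\eps_0)$-regularity nor a bound on the number of linear intersections, both assumed in \cite{acf}, is needed.

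For $s>1$, polynomially many positions suffice to attain these rates.

\begin{theorem}\label{thdisc}
Let $d\ge3$ and $s>1$. There is $p_0$ such that, whenever $\Delta\le T^{-p_0}$, the upper bounds of Theorem \ref{thmain} are attained by estimators that use only $(X_{i\Delta})_{0\le i\le T/\Delta}$.
\end{theorem}

\section{The planar case}\label{plane}

For $d=2$ the risk is dominated by the rare event that an unusually long boundary arc is never visited. On the logarithmic scale, no correction of the pilot is needed.

\begin{theorem}\label{thplane}
Let $d=2$, $s\ge2$ and $\gamma\ge1$. As $T\to\infty$, both $\mathcal R_T^{\rm surf}$ and $\mathcal R_T^{\rm vol}$ are of the form
\[
\exp\Big(-(1+o(1))\sqrt{(s+\tfrac12)\,\pi w_0T}\Big).
\]
This is attained by $|\partial\hat S|_1$ and $|\hat S|_2$, where $\hat S$ is the pilot of Section \ref{secpilot} with $h=e^{-T}$ and $I_0=[1,T]$.
\end{theorem}

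\section{Discussion of the rates of convergence}\label{rates}

For $d\ge3$ the trajectory visits a fixed fraction of the boundary cells of diameter $h$. A bump of height $h^s$ hidden in one cell changes the volume by $h^{s+d-1}$, and it changes the surface area by $h^{d-1}(h^s+h^{2s-2})$. There are about $h^{1-d}$ cells, and Theorem \ref{thmain} says that the only unavoidable error is the square root fluctuation of the sum of these changes. The two functionals therefore have the same rate exactly when $s\ge2$. The rolling conditions lie at this threshold, and the rate there is $h^{(d+3)/2}$. This is the expression conjectured in \cite{acf} for iid data, where $h=n^{-1/(d+1)}$. We make no claim about the iid conjecture itself.

Every exponent in Theorem \ref{thmain} exceeds $1/2$, so the rates do not degenerate as $d$ grows. The Lipschitz case has no counterpart for iid data. Bumps of height and width $r\to0$ change the surface area of a ball by a fixed amount, while the law of any finite iid sample converges to that of the ball. Hence no estimator is uniformly consistent over $\mathcal S_1$ in that model.

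Three questions remain open. For $d\ge6$ and merely Lipschitz drift, our bound under the rolling conditions is $T^{-4/(d-2)}$, which does not match the lower bound. We do not know the largest admissible step in Theorem \ref{thdisc}. Finally, \eqref{quad} is explicit, but we have not looked for an efficient way to compute a pilot satisfying \eqref{select}.

\section{Appendix}

\subsection*{Sketch of the proofs}

The divergence theorem writes the error of the pilot as $\sigma(g_1)$, where $g_1$ is observable and of size $h^a$. The error of $\hat\sigma$ then splits into two parts. The first compares local time with occupation time at depth $h$, and its variance is of order $h/T$. The second is a product of $J$ independent fields, and the trace inequality \eqref{trace} bounds its mean square by $T^{-q/2}$. Both quantities equal $h^{d-1}$.

\subsection{Some useful lemmas}

By \eqref{ultra} and the Markov property, the joint law of the blocks is at most $C$ times the law of independent stationary blocks, whatever the starting point. Losses are nonnegative, so \emph{in all upper bounds we may and do assume that the blocks are independent and stationary}.

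\begin{lemma}\label{lemK}
There are $c_2\in(0,1)$ and a function $\hat K$ of $(X_{i\Delta})_{i\Delta\le\tau}$, not depending on $(S,w)$, such that for $\tau\ge1$ and small $\Delta$,
\[
\Pb_\mu\Big(\max_{i\Delta\le\tau}|\hat K_{i\Delta}-K_{i\Delta}|>\Delta^{c_2}\Big)\le C\tau^2\Delta^{c_2}.
\]
Letting $\Delta=2^{-n}\to0$, we recover the increments of $K$ on each block almost surely from the path on that block.
\end{lemma}

\begin{proof}
Fix an open truncated cone such that every boundary point of every $S$ in the class is the apex of a congruent copy disjoint from $S$. Put $H_i=1$ if some copy, with apex within $\Delta^{1/3}$ of $X_{i\Delta}$, contains none of $X_0,X_\Delta,\dots,X_{i\Delta}$. Otherwise put $H_i=0$. Define
\[
\hat K_{n\Delta}=-\sum_{i<n}H_i(X_{(i+1)\Delta}-X_{i\Delta}).
\]

We claim that $\Pb_\mu(H_i=1)\le C\Delta^c$ when $i\Delta\ge\Delta^{1/2}$. The reversed path $(X_{i\Delta-t})_{t\le\Delta^{1/2}}$ is a stationary copy of $X$. Except with probability $C\Delta^{1/5}$ it avoids $\partial S$, and it then equals $X_{i\Delta}+W'_t+O(t)$ for a Brownian motion $W'$. Choose finitely many balls such that every infinite cone with apex $0$ and the given aperture contains the concentric double of one of them. Consider the times $t_n=4^n\Delta$ in $[\Delta^{3/5},\Delta^{1/2}]$. Their number is of order $\ln(1/\Delta)$. The variables $W'_{t_n}/\sqrt{t_n}$ form a stationary Gaussian autoregression with coefficient $1/2$. This chain has a spectral gap, so it visits all the chosen balls except with probability $C\Delta^c$. In that case $H_i=0$, because $\Delta^{1/3}+t_n=o(\sqrt{t_n})$. This proves the claim.

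If $H_i=0$, then $d(X_{i\Delta},\partial S)>\Delta^{1/3}$. The next step therefore reaches $\partial S$ with probability at most $C\exp(-c\Delta^{-1/3})$. Outside the union of these events,
\[
K-\hat K=\int H\,\big(dW+\tfrac12\nabla\ln w(X_t)\,dt\big),
\]
where $H=H_i$ on $(i\Delta,(i+1)\Delta]$ is predictable. By Doob's inequality, the maximum of this integral has second moment at most $C\tau^2\Delta^c$. The Markov inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

For a signed measure $\nu=\phi\,dx+\psi\,\sigma$ on $S$, with $\phi,\psi$ bounded, and a block $I$ of length $\tau\ge1$, put
\[
A_I(\nu)=\frac1\tau\Big(\int_I\phi(X_t)\,dt+2\int_I\psi(X_t)\,d\xi_t\Big),\qquad
\|\nu\|_*=\sup_{\|f\|_{H^1(S)}\le1}\nu(f).
\]

\begin{lemma}\label{lemvar}
We have $\E_\mu A_I(\nu)=\nu(w)$ and $\Var_\mu A_I(\nu)\le C\|\nu\|_*^2/\tau$.
\end{lemma}

\begin{proof}
Take $I=[0,\tau]$. The additive functional $\tau A_I(\nu)$ has Revuz measure $w\nu$, which gives the mean. Let $u\in H^1(S)$ solve $\D(u,f)+\mu(uf)=\nu(wf)$ for all $f\in H^1(S)$. Since $w$ is Lipschitz, $\|u\|_{H^1}\le C\|\nu\|_*$. The Fukushima decomposition of this potential \cite[Sections 5.2 and 5.4]{fot} reads
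\[
\tau A_I(\nu)=\int_0^\tau u(X_t)\,dt+M_\tau-u(X_\tau)+u(X_0),\qquad\E_\mu M_\tau^2=2\tau\D(u).
\]
By the Poincar\'e inequality, the time integral has variance at most $C\tau\mu(u^2)$. The other terms also have variance at most $C\tau\|u\|_{H^1}^2$.
\end{proof}

\begin{lemma}\label{lemhit}
Let $\nu$ be a probability measure of the above form. Suppose that $\lambda>0$ satisfies
\begin{equation}\label{poin}
\|f\|_{L^2(\mu)}\le|\nu(f)|+\sqrt{\D(f)/\lambda}\qquad\text{for all }f\in H^1(S).
\end{equation}
Then $Z=A_I(\nu/w)$ satisfies $\Pb_\mu(Z=0)\le e^{-\lambda\tau}$ and $\Pb_\mu(Z\le1/4)\le e^{-\lambda\tau/4}$. Condition \eqref{poin} always holds with $\lambda=c/\|\nu\|_*^2$.
\end{lemma}

\begin{proof}
For $\beta>0$, the Cauchy--Schwarz inequality gives
\[
\mu(f^2)\le(\beta^{-1}+\lambda^{-1})\big(\beta\nu(f^2)+\D(f)\big).
\]
The form $\D(f)+\beta\nu(f^2)$ generates the Feynman--Kac semigroup of $\beta\tau Z$ \cite[Section 6.1]{fot}. Hence $\E_\mu e^{-\beta\tau Z}\le\exp(-\tau\beta\lambda/(\beta+\lambda))$. Let $\beta\to\infty$ for the first bound, and take $\beta=\lambda$ for the second. The last assertion follows from $|\nu(f)-\mu(f)|\le\|\nu\|_*\|f-\mu(f)\|_{H^1}$, the Poincar\'e inequality and $\|\nu\|_*\ge c$.
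\end{proof}

Let $d\ge3$, and let $\nu$ be the normalized volume or surface measure in a ball of radius $r\le r_0$. By \eqref{trace} and H\"older's inequality, $\|\nu\|_*^2\le Cr^{2-d}$. Thus a given ball centred in $S$ is visited during $I$, and a given ball centred on $\partial S$ receives local time at least $c\tau r^{d-1}$, except with probability
\begin{equation}\label{miss}
\exp(-c\tau r^{d-2})\le\exp\big(-c(r/h)^{d-2}\big).
\end{equation}
For $d=2$ and fixed $r$, the same statements hold with probability bound $e^{-c_r\tau}$.

The next lemma allows the scale to vary along the boundary. This is needed only for $s=1$.

\begin{lemma}\label{lemker}
Let $d\ge3$, and let $k$ have scale $r(x)\in[h,r_0]$ at each $x\in\partial S$. For $f\in H^1(S)$ and bounded $\psi$:
\begin{enumerate}
\item[(a)] $|kf(x)|\le Cr(x)^{1-d/2}\|f\|_{H^1}$;
\item[(b)] $\|kf\|_{L^q(\sigma)}\le C\|f\|_{H^1}$;
\item[(c)] $|\sigma(\psi(f-kf))|\le C\sqrt h\,\|\psi r/h\|_{L^2(\sigma)}\|f\|_{H^1}$.
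\end{enumerate}
\end{lemma}

\begin{proof}
By extension and density we may take $f\in\mathcal C_c^\infty(\R^d)$. Part (a) follows from H\"older's inequality and \eqref{trace}.

For (b), $|kf|$ is at most $C$ times the Hardy--Littlewood maximal function of $f$. That function is continuous, and its $H^1$ norm is at most $C\|f\|_{H^1}$ \cite{kin}. Now apply \eqref{trace}.

For (c), let $t\in\{h,2h,4h,\dots\}$ and $\Sigma_t=\{x:t\le r(x)<2t\}$. Cover $\partial S$ by balls $\B(x_i,t)$ whose triples $D_i$ have bounded overlap. Let $f_i$ be the mean of $f$ on $D_i$. The rescaled trace and Poincar\'e inequalities give
\[
\int_{\B(x_i,t)}|f-f_i|^2\,d\sigma\le Ct\int_{D_i}|\nabla f|^2,\qquad
\sup_{\Sigma_t\cap\B(x_i,t)}|kf-f_i|^2\le Ct^{2-d}\int_{D_i}|\nabla f|^2 .
\]
The second bound uses $k1=1$. Summing over $i$ gives $\|(f-kf)1_{\Sigma_t}\|_{L^2(\sigma)}\le C\sqrt t\,\|f\|_{H^1}$. Finally,
\[
\sum_t\sqrt t\,\|\psi1_{\Sigma_t}\|_{L^2(\sigma)}\le\Big(\sum_th^2/t\Big)^{1/2}\|\psi r/h\|_{L^2(\sigma)}\le\sqrt{2h}\,\|\psi r/h\|_{L^2(\sigma)}.\qedhere
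\]
\end{proof}

The last lemma is deterministic. Its second step is a sampling inequality of a type familiar in scattered data approximation \cite{nww}.

\begin{lemma}\label{lempilot}
Let $d\ge2$ and $s>1$. There are $\theta,r_1,c_0>0$ such that the following holds for small $h$. Let $\X\subset S$ and $\Gamma\subset B(\partial S,h^s)$. For $x\in\partial S$ put
\[
\rho(x)=\min\big\{r\in\{h,2h,4h,\dots\}:\ \partial S\cap\B(x,r)\subset B(\Gamma,\theta r)\big\}.
\]
Assume that
\begin{equation}\label{good}
d_H(\X,S)\le r_1/2\qquad\text{and}\qquad\Lambda\sup_{\partial S}\rho^s\le c_0 .
\end{equation}
Then some $G\in\mathcal G$ satisfies \eqref{select}. For every such $G$,
\begin{gather}
|\partial S|_{d-1}=|\partial\hat S|_{d-1}+\sigma(g_1),\qquad|S|_d=|\hat S|_d+\sigma(g_2),\label{ident}\\
|g_1|\le C(\Lambda\rho^s+\rho^{2s-2}),\qquad|g_2|\le C\rho^s .\label{resid}
\end{gather}
\end{lemma}

\begin{proof}
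\emph{Existence.} Write $S=\{F\le0\}$ and take $G\in\mathcal G$ within $C_0h^s$ of $F$. The first condition in \eqref{select} is immediate. The lower bounds on the gradients give $d_H(\{G\le0\},S)\le Ch^s$, which yields the second. From now on, $G$ is any function in $\mathcal G$ satisfying \eqref{select}.

\emph{Size of $G$ on $\partial S$.} Fix $x\in\partial S$ and $r=\rho(x)$, which is small if $c_0$ is. Write $\partial S$ near $x$ as a graph over its tangent plane, and let $u$ be $G$ in this chart. The $\mathcal C^s$ norm of $u$ is bounded. Its Taylor polynomial $p$ at $0$, of degree less than $s$, satisfies $|u-p|\le Cr^s$ on $2D$, where $D=\{|y|\le r/2\}$.

By the definition of $\rho$, each $y\in D$ is within $\theta r+h^s\le2\theta r$ of a point at which $|u|\le Ch^s$. This point lies in $2D$ if $\theta\le1/4$. Equivalence of norms on polynomials gives $\sup_{2D}|\nabla p|\le C_2r^{-1}\sup_D|p|$. Therefore
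\[
\sup_D|p|\le Cr^s+2C_2\theta\sup_D|p| .
\]
Choose $\theta=\min(1/4,1/(4C_2))$. Then $|u(0)|\le Cr^s$ and $|\nabla u(0)|\le Cr^{s-1}$. Consequently $|G(x)|\le C\rho(x)^s$, and $N(x)$ is within $C\rho(x)^{s-1}$ of $\eta_x$ or of $-\eta_x$.

\emph{Orientation.} We have $d_H(S,\hat S)\le2r_1$, so $G\le2Lr_1$ on $S$. Suppose that $N(x)$ is close to $-\eta_x$. Since $\nabla G$ and $\eta$ are uniformly H\"older, there is a constant $t_0>0$ with $x-t_0\eta_x\in S$ and $G(x-t_0\eta_x)\ge t_0/(8L)-Cc_0$. This is impossible for small $r_1,c_0$. Hence $|N-\eta|\le C\rho^{s-1}$ on $\partial S$.

\emph{The identities.} Points of $\hat S\setminus S$ are within $2r_1$ of $\partial S$, and $0<G\le2Lr_1$ on $S\setminus\hat S$. For small $r_1,c_0$, both $S\triangle\hat S$ and $\partial S$ therefore lie in $\{|G|\le1/(8L)\}$. Multiply $v_iN$ by a cutoff that equals one near this set and is supported in $U$. Apply the divergence theorem in $S$ and in $\hat S$, and subtract:
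\[
\int_{\partial S}v_i\langle N,\eta\rangle\,d\sigma-\int_{\partial\hat S}v_i=\int(1_S-1_{\hat S})\dv(v_iN).
\]
By \eqref{transport}, this is \eqref{ident}.

\emph{The residuals.} A point $x\in U$ is joined to $\partial\hat S$ by a flow line of $N$ of length at most $4L|G(x)|$. Along it, $v_1'=-v_1\dv N$ and $v_2'=1-v_2\dv N$, with $|\dv N|\le C\Lambda$. By \eqref{good}, $|v_1-1|\le C\Lambda\rho^s$ and $|v_2|\le C\rho^s$ on $\partial S$. Since $1-\langle N,\eta\rangle=|N-\eta|^2/2$, we obtain \eqref{resid}.
\end{proof}

\subsection{Proof of Theorem \ref{thquad}}

We prove more. Suppose that $k$ has scales $r(x)\in[h,2\sqrt h]$ and that $\tilde k$ has scales in $[\sqrt h,2\sqrt h]$. Then
\begin{equation}\label{genquad}
\E\big(\hat\sigma(g)-\sigma(g)\big)^2\le C(h^{d-1}+h^{2\gamma})\,\sigma\big(g^2(r/h)^{2\gamma}\big).
\end{equation}
The theorem is the case $r\equiv h$.

Lemmas \ref{lemvar} and \ref{lemker}(a) give, uniformly in $x\in\partial S$,
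\begin{equation}\label{point}
\E\hat w_j(x)=kw(x),\qquad\Var\hat w_j(x)\le C,\qquad\E\Big(1-\frac{kw(x)}{\tilde w_j(x)}\Big)^2\le C\sqrt h .
\end{equation}
For the last bound, the squared biases of both kernels are $O(h^\gamma)$. The variance of $\tilde w_j$ before projection is $O(h^{(d-2)/2})$, and the projection brings it closer to $w(x)$. In particular $\E e_j(x)^2\le C$.

Put $f_j=g\,e_1\cdots e_{j-1}/\tilde w_j$. Since $\hat w_j/\tilde w_j=1-e_j$, the following sum telescopes:
\[
\sum_{j=1}^Jf_j\hat w_j=g\,(1-e_1\cdots e_J).
\]
Define the measure $\nu_j$ by $\nu_j(f)=\sigma(f_j(f-kf))$. Then
\[
A_{I_j}(\nu_j)=\frac2\tau\int_{I_j}f_j(X_t)\,d\xi_t-\sigma(f_j\hat w_j),
\]
and so
\begin{equation}\label{decomp}
\hat\sigma(g)-\sigma(g)=\sum_{j=1}^JA_{I_j}(\nu_j)-\sigma(g\,e_1\cdots e_J).
\end{equation}

\emph{The first $J$ terms.} The function $f_j$ is independent of the block $I_j$, and $\E f_j(x)^2\le Cg(x)^2$. Condition on $f_j$. By Lemma \ref{lemvar}, the mean of $A_{I_j}(\nu_j)$ is $\sigma(f_j(w-kw))$, which is at most $Ch^\gamma\|f_j(r/h)^\gamma\|_{L^2(\sigma)}$ in absolute value. By Lemma \ref{lemker}(c), its variance is at most $C(h/\tau)\|f_jr/h\|_{L^2(\sigma)}^2$. Since $h/\tau\asymp h^{d-1}$ and $\gamma\ge1$, these terms obey \eqref{genquad}.

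\emph{The last term.} The fields $e_j$ are iid. With $Q(x,y)=\E e_1(x)e_1(y)$, we have
\begin{equation}\label{schur}
\E\,\sigma(g\,e_1\cdots e_J)^2=\iint g(x)g(y)Q(x,y)^J\,d\sigma\,d\sigma\le\sigma(g^2)\,\sup_x\int|Q(x,y)|^J\,d\sigma(y).
\end{equation}
Let $V(x,y)$ be the covariance of $\hat w_1(x)$ and $\hat w_1(y)$. Conditioning on $\tilde w_1$ and using \eqref{point}, we get
\[
|Q(x,y)|\le C\big(\sqrt h+|V(x,y)|\big),\qquad|V(x,y)|\le C.
\]
Let $q'$ be the exponent conjugate to $q$, and let $\psi$ be bounded. The variable $\sigma(\psi\hat w_1)$ is $A_{I_1}(\nu)$ for $\nu(f)=\sigma(\psi\,kf)$. Lemmas \ref{lemvar} and \ref{lemker}(b) therefore give
\[
\Big|\int V(x,y)\psi(y)\,d\sigma(y)\Big|\le\big(\Var\hat w_1(x)\big)^{1/2}\big(\Var\sigma(\psi\hat w_1)\big)^{1/2}\le C\tau^{-1/2}\|\psi\|_{L^{q'}(\sigma)} .
\]
By duality, $\int|V(x,y)|^q\,d\sigma(y)\le C\tau^{-q/2}\le Ch^{d-1}$. As $J=2(d-1)\ge q$, the supremum in \eqref{schur} is at most $Ch^{d-1}$. This proves \eqref{genquad}.\qed

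\subsection{Proof of Theorem \ref{thmain}}

\subsubsection{Upper bounds for $s>1$}

Let $\Omega$ be the event \eqref{good}. It depends only on the block $I_0$. Let $r\le r_0$ be of the form $2^nh$, and fix a $\theta r/2$-net of $\partial S\cap\B(x,r)$ of bounded cardinality. If $\rho(x)>r$, then one of the balls of radius $\theta r/2$ centred at this net receives no local time. By \eqref{miss},
\begin{equation}\label{tail}
\Pb(\rho(x)>r)\le C\exp\big(-c(r/h)^{d-2}\big).
\end{equation}
Since $s>1$, we have $(c_0/\Lambda)^{1/s}\ge h^{1-\delta}$ for some $\delta>0$ and all small $h$. A union bound over nets of $\partial S$ and $S$ then shows that $\Pb(\Omega^c)$ decays faster than any power of $T$. The estimators are bounded, so $\Omega^c$ is negligible.

By \eqref{tail}, $\E[\rho(x)^p;\Omega]\le C_ph^p$ for every $p>0$. As $\Lambda h^s=h^a$, \eqref{resid} gives
\[
\E[\sigma(g_1^2);\Omega]\le Ch^{2a},\qquad\E[\sigma(g_2^2);\Omega]\le Ch^{2s}.
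\]
On $\Omega$, by \eqref{ident}, the errors of the estimators \eqref{est} are $\hat\sigma(g_i)-\sigma(g_i)$. Apply Theorem \ref{thquad} conditionally on the block $I_0$. The mean square errors are at most $C(h^{d-1}+h^{2\gamma})$ times $h^{2a}$ and $h^{2s}$, respectively.

\subsubsection{Upper bound for $s=1$}\label{seclip}

The normal at a single point no longer locates an inner ball, so we find these balls from $\X$. Call $\B(z,t)$ \emph{certified} if $\B(z,2t)\subset B(\X,c_1t/2)$. A certified ball with $t\le r_0$ lies in $S$. Otherwise $\B(z,2t)$ would contain a point at distance at least $c_1t$ from $S$.

For $x\in\partial S$ and $r=2^nh\le r_0$, the \emph{candidates} are the balls $\B(z,t)\subset\B(x,r)$ with $t=c_1r/4$ and $z\in(t/d)\mathbb Z^d$. Some candidate satisfies $\B(z,3t)\subset S$. It is certified unless the path misses one of a bounded number of balls of radius $c_1t/4$ centred in $S$.

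Let $r(x)$ be the least scale with a certified candidate, and build $k(x,\cdot)$ on the first such candidate. Build $\tilde k(x,\cdot)$ in the same way, using only scales $r\ge\sqrt h$. By \eqref{miss}, $r(x)$ satisfies the tail bound \eqref{tail}. On the event $d_H(\X,S)\le c_1^2\sqrt h/8$, all the scales used are at most $2\sqrt h$. The probability of the complementary event decays faster than any power of $T$. Applying \eqref{genquad} with $g=1$, conditionally on the block $I_0$, gives mean square error at most $C(h^{d-1}+h^{2\gamma})$.

\subsubsection{Lower bounds}\label{seclow}

In this construction $d\ge2$ and $h$ is any small number. Fix $R$ with $|\B(0,R)|_d<1/w_0$. Choose $4h$-separated unit vectors $\zeta_1,\dots,\zeta_m$, with $m\asymp h^{1-d}$. Let $\varphi\ge0$ be smooth on $[0,\infty)$ and supported in $[0,1)$, with $\varphi(0)=1$. For a small constant $\eps>0$ and $\omega\in\{0,1\}^m$, put
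\[
\varphi_j(\zeta)=\eps h^s\varphi\big(|\zeta-\zeta_j|^2/h^2\big),\qquad
S_\omega=\Big\{t\zeta:\ |\zeta|=1,\ 0\le t\le R+\sum_j\omega_j\varphi_j(\zeta)\Big\}.
\]
With $w=1/|S_\omega|_d$, these pairs belong to $\Theta$ for small $h$. For $s>1$, a smooth truncation of $|x|-R-\sum_j\omega_j\varphi_j(x/|x|)$ serves as $F$.

Let $\Psi$ be either functional. The bumps are congruent and disjoint, so $\Psi(S_\omega)=\Psi(S_0)+\delta\sum_j\omega_j$ for some $\delta$. The area element of a radial graph $R+u$, with $u\ge0$ and $\nabla u$ bounded, is
\[
(R+u)^{d-2}\sqrt{(R+u)^2+|\nabla u|^2}\ge R^{d-1}+c(u+|\nabla u|^2).
\]
Thus $\delta\ge ch^{a+d-1}$ for the surface area, and $\delta\ge ch^{s+d-1}$ for the volume.

Let $D_j=\B(R\zeta_j,Ch)$ contain a neighbourhood of the $j$th bump. Let $E_j$ be the event that the path avoids $D_j$ during $[0,T]$. Let $\Pb_\omega$ be the stationary law in $S_\omega$. The measure $|S_\omega|_d\,\Pb_\omega$ describes the RBM started from Lebesgue measure. Its restriction to $E_j$ does not depend on $\omega_j$. Indeed, the set $S_\omega\setminus D_j$ does not depend on $\omega_j$, and neither does the part of the Dirichlet form on it, which determines the killed process \cite[Section 4.4]{fot}.

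Consider the measure on pairs $(\omega,X)$ given by
\[
\mathbb Q=2^{-m}\sum_\omega|S_\omega|_d\,(\delta_\omega\otimes\Pb_\omega).
\]
Its total mass is bounded above and below. Put $Y=\sum_j(2\omega_j-1)1_{E_j}$ and $n_T=\sum_j\mathbb Q(E_j)$. The restriction of $\mathbb Q$ to $E_j$ is invariant under flipping $\omega_j$. So, for every square integrable estimator $\hat\Psi$,
\[
\mathbb Q(Y\hat\Psi)=0,\qquad\mathbb Q(Y\Psi)=\tfrac12\delta\,n_T,\qquad\mathbb Q(Y^2)=n_T .
\]
The Cauchy--Schwarz inequality gives $\mathbb Q((\hat\Psi-\Psi)^2)\ge\delta^2n_T/4$. Hence
\begin{equation}\label{lower}
\mathcal R_T(\Psi)^2\ge c\,\delta^2h^{1-d}\min_{\omega,j}\Pb_\omega(E_j).
\end{equation}

Let $P_T^j$ be the semigroup killed on $D_j$. Let $f$ be Lipschitz, with $0\le f\le1$, and vanish near $D_j$. By positivity, and by Jensen's inequality for the spectral measure of $f$,
\begin{equation}\label{jensen}
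\Pb_\omega(E_j)=\mu(P_T^j1)\ge\mu(fP_T^jf)\ge\mu(f^2)\exp\big(-T\D(f)/\mu(f^2)\big).
\end{equation}
For $d\ge3$, take $h=T^{-1/(d-2)}$, and take $f=1$ outside the triple of $D_j$, with $|\nabla f|\le C/h$. Then $\D(f)\le Ch^{d-2}$ and $\mu(f^2)\to1$, so $\Pb_\omega(E_j)\ge c$. Now \eqref{lower} gives the lower bounds $h^{a+(d-1)/2}$ and $h^{s+(d-1)/2}$.\qed

\subsubsection{Proof of Corollary \ref{corroll}}

The upper bounds follow from the inclusion of the class in $\mathcal S_2$. For the lower bounds take $s=2$ and $R>\alpha$ above. For small $\eps$, the sets $S_\omega$ are convex, with principal curvatures in $(0,1/\alpha)$. They satisfy both rolling conditions by Blaschke's theorem (see \cite{wal}).\qed

\subsection{Proof of Theorem \ref{thdisc}}

Move the endpoints of the blocks to the sampling grid, and put $\eps=\Delta^{c_2}$. Cut each block into grid intervals $[t_l,t_{l+1}]$ of length between $\sqrt\eps$ and $2\sqrt\eps$. Write $\delta_l$ for increments over these intervals. Fix a large $b$. If $p_0$ is large enough, the following hold on every block outside an event of probability $CT^{-b}$.
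\begin{itemize}
\item For all $l$, $|\delta_l\hat K-\delta_lK|\le2\eps$, by Lemma \ref{lemK}.
\item The local time of the block is at most $T^{b+1}$, by the Markov inequality.
\item The oscillation of $X$ on each interval is at most $\eps^{1/5}$. Indeed, a stationary increment of $X$ is half the difference of a forward and a backward Brownian increment \cite[Section 5.7]{fot}.
\end{itemize}

Keep only the intervals with $|\delta_l\hat K|>4\eps$. The process visits $\partial S$ during each of them. Since $\eta$ is H\"older, on any interval containing a boundary visit we have $|\delta_lK-\eta\,\delta_l\xi|\le C\eps^c\delta_l\xi$, where $\eta$ is the normal at any of the visited points. In particular, every interval with $\delta_l\xi>12\eps$ is kept. Let $\phi(x,\eta)$ be bounded and Lipschitz for $x\in B(\partial S,h^s)$ and $|\eta|=1$, with both constants at most $M$. Then
\begin{equation}\label{riem}
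\Big|\int_I\phi(X_t,\eta_{X_t})\,d\xi_t-\sum_{l\text{ kept}}|\delta_l\hat K|\,\phi\Big(X_{t_l},\frac{\delta_l\hat K}{|\delta_l\hat K|}\Big)\Big|\le CM\big(T^{b+1}\eps^c+T\sqrt\eps\big).
\end{equation}
Time integrals are approximated in the same way by Riemann sums.

In \eqref{select}, replace $\X$ by the positions recorded in $I_0$. Replace $\Gamma$ by the points $X_{t_l}$ of the kept intervals of $I_0$. These points lie within $\eps^{1/5}\le h^s$ of $\partial S$, so Lemma \ref{lempilot} applies. By \eqref{miss}, a boundary ball of radius $r\ge ch$ receives local time at least $c\tau r^{d-1}\ge ch$, except with the probability stated there. Some interval then carries local time at least $ch\sqrt\eps/T>12\eps$ in this ball. That interval is kept, so the new $\Gamma$ meets the double of the ball. Thus \eqref{tail} and the bound on $\Pb(\Omega^c)$ still hold, up to the exceptional event above. The proof of Theorem \ref{thmain} therefore applies to \eqref{est} with this pilot and exact integrals.

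It remains to replace the integrals by sums. On $\Omega$, every integrand in \eqref{quad} and in the definitions of $\hat w_j,\tilde w_j$ is bounded and Lipschitz with constants at most $T^C$, where $C$ does not depend on $p_0$. For the kernels and the weights this is clear from their definitions. For $v_1,v_2$ it follows by differentiating their differential equations, since $|\nabla^3G|\le h^{-C}$ and $\Lambda|G|\le C$ on $B(\partial S,h^s)$. By \eqref{riem}, the replacement changes the estimators by at most $T^{-b}$ when $p_0$ is large enough. Choosing $b$ larger than twice the exponents of Theorem \ref{thmain} completes the proof.\qed

\subsection{Proof of Theorem \ref{thplane}}

Put $\kappa=\pi w_0/2$. The claim is that $\ln\mathcal R_T^2\sim-2\sqrt{(2s+1)\kappa T}$ for both functionals.

\subsubsection{Lower bound}

Use Section \ref{seclow}, where now $\delta\ge ch^{s+1}$. Put $u=\ln(1/h)$. In \eqref{jensen}, let $f$ be a function of $t=|x-R\zeta_j|$ that vanishes for $t\le2Ch$, equals one for $t\ge1/u$, and is affine in $\ln t$ in between. The intermediate circles meet $S_\omega$ in a total angle at most $\pi+o(1)$. Therefore $\mu(f^2)\to1$ and
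\[
\D(f)\le(1+o(1))\,\kappa_R/u,\qquad\kappa_R=\frac{\pi}{2|\B(0,R)|_2}.
\]
By \eqref{lower}, $\mathcal R_T^2\ge c\exp\big(-(2s+1)u-(1+o(1))\kappa_RT/u\big)$. Take $u=\sqrt{\kappa_RT/(2s+1)}$, and then let $|\B(0,R)|_2$ increase to $1/w_0$.

\subsubsection{Upper bound}

We need the sharp constant in \eqref{poin}. For a probability measure $\nu$ on $\partial S$ with bounded density, write $\mathcal I(\nu)=\iint\ln(1/|x-y|)\,d\nu\,d\nu$.

\begin{lemma}\label{lemcap}
Let $d=2$, $s\ge2$ and $\kappa'<\kappa$. Then \eqref{poin} holds with $\lambda=\kappa'/(\mathcal I(\nu)+C_{\kappa'})$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. In a thin tube around $\partial S$, the reflection $x-t\eta_x\mapsto x+t\eta_x$ is bi-Lipschitz, and its differential is uniformly close to an isometry. Reflecting and cutting off, we extend any $f\in H^1(S)$ to a function $\tilde f$ with
\[
\|\tilde f\|_{H^1(\R^2)}^2\le2(1+\eps)\int_S|\nabla f|^2+C_\eps\int_Sf^2 .
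\]
On bounded sets, the Green function of the operator $1-\nabla^2$ in the plane is at most $(2\pi)^{-1}(\ln(1/|x-y|)+C)$. Since $\int_S|\nabla f|^2\le2\D(f)/w_0$, it follows that
\[
\nu(f)^2\le\frac{\mathcal I(\nu)+C}{\kappa}\big((1+\eps)\D(f)+C_\eps\mu(f^2)\big).
\]
Apply this to $f-P_tf$, where $P_t$ is the semigroup of $X$ and $t=\eps/C_\eps$. By the spectral theorem, $\D(f-P_tf)\le\D(f)$ and $\mu((f-P_tf)^2)\le t\D(f)$. By \eqref{ultra} and the Poincar\'e inequality, $\|P_tf-\mu(f)\|_\infty\le C_\eps\sqrt{\D(f)}$. Hence
\[
\|f\|_{L^2(\mu)}\le|\mu(f)|+C\sqrt{\D(f)}\le|\nu(f)|+\Big(\sqrt{(1+2\eps)(\mathcal I(\nu)+C)/\kappa}+C_\eps\Big)\sqrt{\D(f)} .
\]
Taking $\eps$ small gives the result.
\end{proof}

Now $h=e^{-T}$, $\tau=T-1$ and $\Lambda=1$. The event $\Omega$ of \eqref{good} holds as soon as finitely many fixed balls are visited or receive local time. So $\Pb(\Omega^c)\le Ce^{-cT}$. On $\Omega$, by Lemma \ref{lempilot} and $2s-2\ge s$, both errors are at most $C\sigma(\rho^s)$. We must therefore bound
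\[
\iint\E\big[\rho(x)^s\rho(y)^s;\Omega\big]\,d\sigma(x)\,d\sigma(y).
\]
The cases $\rho(x)=h$ or $\rho(y)=h$ contribute $O(e^{-T})$.

Suppose that $\rho(x)=2r$ and $\rho(y)=2r'$, with $r,r'\ge h$. As in the proof of \eqref{tail}, there are two boundary balls that receive no local time. One has radius $\theta r/2$ and centre in $\B(x,r)$, and the other has radius $\theta r'/2$ and centre in $\B(y,r')$. They range over a fixed family of boundedly many pairs. Let $\nu_1,\nu_2$ be the normalized length measures in these balls, and put $\ell=\max(|x-y|,r,r')$.

The logarithmic potentials of $\nu_1$ and $\nu_2$ are everywhere at most $\ln(1/r)+C$ and $\ln(1/r')+C$. If $|x-y|\ge8\max(r,r')$, their supports are at distance at least $|x-y|/2$. In every case their mutual energy is at most $\ln(1/\ell)+C$. Therefore
\[
\mathcal I\big((\nu_1+\nu_2)/2\big)\le z+C,\qquad\text{where }e^{-z}=(rr')^{1/4}\ell^{1/2}.
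\]
Since $\ell\ge\sqrt{rr'}$, we also have $(rr')^s\le e^{-(2s+1)z}/\ell$. By Lemmas \ref{lemhit} and \ref{lemcap},
\begin{align*}
(rr')^s\,\Pb\big(\rho(x)=2r,\ \rho(y)=2r',\ \Omega\big)
&\le\frac C\ell\exp\Big(-(2s+1)z-\frac{\kappa'\tau}{z+C_{\kappa'}}\Big)\\
&\le\frac{C_{\kappa'}}\ell\exp\Big(-2\sqrt{(2s+1)\kappa'\tau}\Big).
\end{align*}
There are $O(T^2)$ pairs $(r,r')$, and $\iint\ell^{-1}\,d\sigma\,d\sigma\le C\ln(1/h)=CT$. The mean square error is thus at most
\[
Ce^{-cT}+C_{\kappa'}T^3\exp\Big(-2\sqrt{(2s+1)\kappa'(T-1)}\Big).
\]
Letting $\kappa'$ increase to $\kappa$ concludes the proof.\qed

\end{document}
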